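\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global stability of non-monotone and backward waves]{A short proof of the global stability of non-monotone and backward waves for delay non-local equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Solar's theorem on the global stability of wavefronts, critical ones included, for the monostable equation $\dot v=\Delta v-v+K*g(v(t-h,\cdot))$, where $g$ need not be monotone and $K$ need not be even. The proof uses only Duhamel's formula and inequalities for averages. It requires no Fourier transform, no parabolic maximum principle and no auxiliary monotone waves. It works in every dimension $d$, with the rate $t^{-d/2}$ in the critical case, and it also yields the companion results on weighted and local stability.
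\end{abstract}

\medskip
\noindent{\it Keywords}: wavefront, global stability, delay, non-local equation, Duhamel's formula

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq0}
\dot v(t,x)=\Delta v(t,x)-v(t,x)+\int_{\R^d}K(y)g(v(t-h,x-y))\,dy,\qquad t>0,\ x\in\R^d,
\end{equation}
with $h>0$. It describes the adults of a population which matures at age $h$, has birth function $g$, and is redistributed by the kernel $K$ while immature \cite{SWZ}. In the monostable case $g$ has two fixed points, $0$ and $\kappa>0$. A \emph{semi-wavefront} is a solution $\phi(\nu\cdot x+ct)$, $|\nu|=1$, whose profile $\phi\ge0$ is bounded, tends to $0$ at one end of the line, and has a positive lower limit at the other. It is a \emph{wavefront} if it tends to $\kappa$ at that other end. When $g$ is not monotone, profiles may oscillate and the comparison principle fails. When $K$ is not even, waves may travel backward \cite{GPT}.

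For monotone $g$ and Gaussian $K$, global stability is due to Mei, Ou and Zhao \cite{MOZ}. For local equations with non-monotone $g$, small perturbations were treated in \cite{LLLM,CMYZ}, and large perturbations of non-critical waves in \cite{ST,S1}. Mei, Zhang and Zhang \cite{MZZ} studied critical waves of the local Nicholson equation through a linear majorant and its Fourier transform. See \cite{X} for non-local dispersal and \cite{ST2} for convergence with a phase shift in a weighted norm.

For \eqref{eq0} itself, with neither monotonicity nor symmetry, global stability on the line is the main result of Solar \cite[Theorem 2.8]{So}. We know of no other proof in this generality. That proof has three parts. Regularity estimates and Fourier analysis give decay in an exponentially weighted norm (see also \cite{BS}). The solution is next confined near $\kappa$ behind the front. Finally, barriers turn weighted decay into uniform decay. The second part is the longest. It needs a comparison principle for non-smooth barriers, a stability theorem for monotone nonlinearities, and the existence, monotonicity and asymptotics of fronts of auxiliary equations with monotone birth functions and truncated kernels.

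We keep this general plan, but two observations remove the machinery.
\begin{itemize}
\item[(a)] Each use of Duhamel's formula over one delay interval applies a heat kernel for some time $s\in(0,h]$. These times add up, and the inequality of arithmetic and geometric means gives the weighted decay $t^{-d/2}$.
\item[(b)] Weighted decay already keeps the solution away from zero on a fixed slab, of any width. A wide slab shields the whole half-space behind it, so no auxiliary front is needed.
\end{itemize}
Convergence to $\kappa$ behind the front then follows from Fatou's lemma.

Several ingredients are borrowed. The integral formulation and the comparison of upper and lower limits belong to the fluctuation method of Thieme and Zhao \cite{Th,TZ}. For profiles, this comparison appears in \cite[Remark 12]{GPT}. The splitting of space in Lemma \ref{step} comes from \cite{S1,So}, and the resulting inequality is of Halanay's type \cite{H}. The estimate in (b) adapts the end of the proof of \cite[Lemma 5.8]{So}, which there is applied to a monotone auxiliary solution and relies on the machinery listed above. The proofs of our three theorems invoke no result from these papers.

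Section 2 states the results and compares them with \cite{So}. Section 3 records Duhamel's formula. Section 4 proves weighted and local stability, and Section 5 proves the global theorem.

\section{Main Results and Discussion}

\subsection{Stability with exponential weight on $\R^d$}
In the frame $z=x+ct\nu$, equation \eqref{eq0} reads
\begin{equation}\label{eq}
\dot u=\Delta u-c\nu\cdot\nabla u-u+J*g(u(t-h,\cdot)),\qquad J(y):=K(y-ch\nu).
\end{equation}
A wave becomes the stationary solution $\phi(\nu\cdot z)$, which we also denote by $\phi$. Initial data $u_0$ are continuous functions on $[-h,0]\times\R^d$. We always assume:

\medskip
{\bf (L)} $g:\R\to\R$ is Lipschitz with constant $L>0$.

{\bf (K)} $K\ge0$ and $\int K=1$.
\medskip

\noindent For $\lambda\in\R^d$ put
\[
p_\lambda=|\lambda|^2-c\nu\cdot\lambda-1,\qquad q_\lambda=L\int e^{-\lambda\cdot y}J(y)\,dy,\qquad E_c(\lambda)=p_\lambda+q_\lambda .
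\]
If $q_\lambda<\infty$, let $\gamma_\lambda$ be the unique real root of $\gamma+p_\lambda+q_\lambda e^{\gamma h}=0$. It has the sign of $-E_c(\lambda)$. Initial perturbations are measured by
\[
|w_0|_\lambda=\sup_{-h\le s\le0}\int e^{-\lambda\cdot z}|w_0(s,z)|\,dz .
\]

\begin{thm}\label{weighted}
Let $q_\lambda<\infty$, and let $u,\psi$ solve \eqref{eq} with data that are $O(1+e^{\lambda\cdot z})$. Then
\[
|u(t,z)-\psi(t,z)|\le A\,|u_0-\psi_0|_\lambda\,t^{-d/2}e^{-\gamma_\lambda t}e^{\lambda\cdot z},\qquad t\ge(2d-1)h,\ z\in\R^d,
\]
where $A$ depends only on $d,h,q_\lambda,\gamma_\lambda$.
\end{thm}

This is the decay estimate of \cite[Theorem 2.1]{So}. Remark \ref{const} extends it to $t>hd/2$ with an explicit constant.

\subsection{Local stability of planar waves}
In the next two theorems the weight points along the wave, $\lambda=|\lambda|\nu$, and $E_c(\lambda)\le0$. We write $\Lip(g;I)$ for the Lipschitz constant of $g$ on $I$. Given $\rho<1$, we call $\gamma$ \emph{admissible for $\rho$} if
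\[
0\le\gamma\le\gamma_\lambda\qquad\text{and}\qquad\rho e^{\gamma h}<1-\gamma .
\]
The value $\gamma=0$ is always admissible.

\begin{thm}\label{local}
Let $\rho=\Lip(g;[\kappa-\epsilon,\kappa+\epsilon])<1$ for some $\epsilon>0$, and let $\gamma$ be admissible for $\rho$. Let $\phi$ be a bounded profile with $|\phi-\kappa|\le\epsilon/2$ on some half-line $[R,\infty)$. There is $B>0$ such that, if $\delta:=\sup|u_0-\phi|+|u_0-\phi|_\lambda\le\epsilon/(2B)$, then
\[
|u(t,z)-\phi(\nu\cdot z)|\le B\delta\,(1+t)^{-d/2}e^{-\gamma t},\qquad t\ge0,\ z\in\R^d .
\]
\end{thm}

This gives \cite[Theorem 2.7]{So}, with the direction of the weight and the norm that are used in its proof.

\subsection{Global stability of wavefronts}
The monostability assumption is the following.

\medskip
{\bf (M)} On $[0,\infty)$ the function $g$ is non-negative and bounded, its only fixed points are $0$ and $\kappa>0$, and $g'(0)$ exists and exceeds $1$.
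\medskip

\noindent Set $M_g=\max_{[0,\kappa]}g$, $m_g=\min_{[\kappa,M_g]}g$ and $I_g=[m_g,M_g]$, so that $\kappa\in I_g$. The conditions on contraction and on the datum are:

\medskip
{\bf (C)} $\Lip(g;I_g)<1$ and $\rho_\kappa:=\lim_{\epsilon\downarrow0}\Lip(g;[\kappa-\epsilon,\kappa+\epsilon])<1$.

{\bf (IC)} $u_0$ is bounded and non-negative, and there are $\sigma_0>0$ and $z_0\in\R$ such that $u_0(0,z)\ge\sigma_0$ for $\nu\cdot z\ge z_0$.
\medskip

\begin{thm}[Main theorem]\label{global}
Assume {\bf (M)} and {\bf (C)}. Then every semi-wavefront is a wavefront. Moreover, let $\phi$ be a semi-wavefront, let $\lambda=|\lambda|\nu$ satisfy $E_c(\lambda)\le0$, and let $u_0$ satisfy {\bf (IC)} and $|u_0-\phi|_\lambda<\infty$. For every $\gamma$ admissible for $\rho_\kappa$ there is $C$ such that
\[
|u(t,z)-\phi(\nu\cdot z)|\le C(1+t)^{-d/2}e^{-\gamma t},\qquad t\ge0,\ z\in\R^d .
\]
\end{thm}

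Theorem 2.8 of \cite{So} is the case $d=1$, $L=g'(0)$, under additional regularity assumptions. In that setting semi-wavefronts exist for $c\ge c_*^+$ and for $c\le c_*^-$, where $c_*^\pm$ are the two critical speeds \cite[Theorem 18]{GPT}. The weights with $E_c(\lambda)\le0$ are positive in the first range and negative in the second. The first range corresponds to $\nu=1$. The second is covered by replacing $(c,\nu,\phi(\cdot))$ with $(-c,-\nu,\phi(-\,\cdot))$, which does not change \eqref{eq}. If $E_c(\lambda)<0$, taking $\gamma>0$ gives part (i) of that theorem, with an extra factor $(1+t)^{-1/2}$. If $E_c(\lambda)=0$, taking $\gamma=0$ gives the rate $t^{-1/2}$ of part (ii). The sign of $c$ plays no role, so backward waves are included.

\begin{rem}[The contraction hypothesis]
In \cite{So} the hypothesis is written $\rho:=\Lip(g;I_g)<1$, and the proof uses it on a neighbourhood of $I_g$. Read in that way, it implies {\bf (C)} and $\rho_\kappa\le\rho$, so all the rates claimed there are admissible here. The same holds for the literal reading if $\kappa$ is interior to $I_g$, or if $g$ is $C^1$ near $\kappa$ and $I_g\neq\{\kappa\}$.

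In the remaining cases the literal reading can fail. Let $d=\nu=1$, and let $g$ be non-decreasing with $g(\kappa-x)=\kappa-x+x^4$ for small $x\ge0$. Then $I_g=\{\kappa\}$ and literally $\rho=0$. For small $\eta>0$, the function $y(t)=\kappa-\eta(t+2h)^{-1/3}$ satisfies $y'\ge-y+g(y(t-h))$. Take a wavefront with $\phi(+\infty)=\kappa$, and $u_0=\min\{\phi,y(-h)\}$. Formula \eqref{D} below gives $u\le y$, so $\sup_z|u-\phi|\ge\eta(t+2h)^{-1/3}$.
\end{rem}

\section{An Integral Identity}

Let $G_s(y)=(4\pi s)^{-d/2}e^{-|y|^2/4s}$ and $H_s(y)=G_s(y-cs\nu)$. Duhamel's formula for \eqref{eq} is
\begin{equation}\label{D}
u(t)=e^{-\tau}H_\tau*u(t-\tau)+\int_0^\tau e^{-s}H_s*J*g(u(t-h-s))\,ds,\qquad 0<\tau\le t .
\end{equation}
For $\tau=t$, the right side involves only $u(0)$ and times up to $t-h$. It therefore defines a unique continuous solution successively on $[0,h],[h,2h],\dots$, and bounds of the form $O(1)$ or $O(1+e^{\lambda\cdot z})$ persist on bounded time intervals. The other values of $\tau$ follow from $H_s*H_{s'}=H_{s+s'}$. Classical solutions with such bounds, in particular profiles, satisfy \eqref{D}, so we take it as the definition of a solution.

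We mostly use $\tau=h$. Then $u(t,z)$ is an \emph{average} of values of $u$, with total weight $e^{-h}$, and of values of $g(u)$, with total weight $1-e^{-h}$. All these values are taken at times in $[t-2h,t-h]$.

\section{Proof of Theorem \ref{weighted} and Theorem \ref{local}}

\begin{proof}[Proof of Theorem \ref{weighted}]
Assume $|u_0-\psi_0|_\lambda<\infty$, and put
\[
r(t,z)=e^{\gamma_\lambda t-\lambda\cdot z}|u(t,z)-\psi(t,z)|,\qquad Q=q_\lambda e^{\gamma_\lambda h}=-p_\lambda-\gamma_\lambda>0 .
\]
Completing the square gives $e^{-s-\lambda\cdot y}H_s(y)=e^{p_\lambda s}\tilde G_s(y)$, where $\tilde G_s$ is a translate of $G_s$. Also $Le^{-\lambda\cdot y}J(y)=q_\lambda\tilde J(y)$, where $\tilde J$ is a probability density. Subtracting the formulas \eqref{D} for $u$ and $\psi$, we get
\begin{equation}\label{r}
r(t)\le e^{-Q\tau}\tilde G_\tau*r(t-\tau)+\int_0^\tau Qe^{-Qs}\,\tilde G_s*\tilde J*r(t-h-s)\,ds .
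\end{equation}
The weights on the right add up to one. Taking $\tau=t$ and proceeding in steps of length $h$, we find for all $t\ge-h$ that
\[
\|r(t)\|_{L^1}\le D:=\max\{1,e^{-\gamma_\lambda h}\}\,|u_0-\psi_0|_\lambda .
\]

For $a\ge0$ let $\Phi(t,a)=\sup_z\,(G_a*r(t))(z)$, where $G_0$ is the Dirac mass. Then $\Phi(t,a)\le D(4\pi a)^{-d/2}$. Convolve \eqref{r} with $G_a$. Neither a translation nor convolution with $\tilde J$ increases a supremum, so
\begin{equation}\label{Phi}
\Phi(t,a)\le e^{-Q\tau}\Phi(t-\tau,a+\tau)+\int_0^\tau Qe^{-Qs}\Phi(t-h-s,a+s)\,ds .
\end{equation}
Let $\Phi_n(a)=\sup\{\Phi(t,a):t\ge(2n-1)h\}$, and let $\mu$ be the probability measure $Qe^{-Qs}ds+e^{-Qh}\delta_h$ on $(0,h]$. With $\tau=h$, inequality \eqref{Phi} gives
\[
\Phi_{n+1}(a)\le\int\Phi_n(a+s)\,d\mu(s),\qquad n\ge0 .
\]
Iterate this and use $s_1+\dots+s_n\ge n(s_1\cdots s_n)^{1/n}$. For $n\ge d$ we obtain
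\begin{align*}
\Phi_n(0)&\le D\int\big(4\pi(s_1+\dots+s_n)\big)^{-d/2}\,d\mu(s_1)\cdots d\mu(s_n)\\
&\le\frac{D}{(4\pi n)^{d/2}}\Big(\int s^{-d/(2n)}d\mu\Big)^n\le\frac{D}{(4\pi n)^{d/2}}\Big(\int s^{-1/2}d\mu\Big)^d .
\end{align*}
The last step is Jensen's inequality, and the last integral is finite. Given $t\ge(2d-1)h$, take $n=\lfloor(t+h)/(2h)\rfloor$. Then $n\ge\max\{d,t/(4h)\}$ and $r(t,z)\le\Phi_n(0)$, which proves the theorem.
\end{proof}

The next lemma removes the weight. It serves for both remaining theorems. Let $\phi$ be a bounded profile, let $u$ have bounded initial datum, and set
\[
W(t)=\sup_z|u(t,z)-\phi(\nu\cdot z)|,\qquad V(t)=(1+t)^{d/2}e^{\gamma t}W(t).
\]

\begin{lem}\label{step}
Let $\lambda=|\lambda|\nu$ and $R\in\R$. Let $I$ be an interval with $\rho=\Lip(g;I)<1$, and let $\gamma$ be admissible for $\rho$. There are $\theta<1$, $T_0>2h$ and $C_0$, independent of $u$, such that
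\begin{equation}\label{V}
V(t)\le\theta\sup_{[t-2h,t-h]}V+C_0|u_0-\phi|_\lambda
\end{equation}
whenever $t\ge T_0$ and both $u$ and $\phi$ take values in $I$ on $[t-2h,t-h]\times\{\nu\cdot z\ge R\}$.
\end{lem}

\begin{proof}
Let $t\ge(2d+1)h$ and $t'\in[t-2h,t-h]$. Use the Lipschitz constant $\rho$ where $\nu\cdot z\ge R$. Elsewhere use {\bf (L)} and Theorem \ref{weighted}, noting that $e^{\lambda\cdot z}\le e^{|\lambda|R}$ there. For all $z$ this gives
\[
|g(u(t',z))-g(\phi(\nu\cdot z))|\le\rho W(t')+C_1|u_0-\phi|_\lambda(1+t')^{-d/2}e^{-\gamma t'} .
\]
Hence \eqref{D} with $\tau=h$ yields
\[
V(t)\le\Big(\frac{1+t}{1+t-2h}\Big)^{d/2}\Big(\theta_0\sup_{[t-2h,t-h]}V+C_2|u_0-\phi|_\lambda\Big),
\]
where
\[
\theta_0=e^{-(1-\gamma)h}+\rho e^{\gamma h}\int_0^he^{-(1-\gamma)s}ds .
\]
Since $\rho e^{\gamma h}<1-\gamma$, we have $\theta_0<1$. The prefactor tends to $1$ as $t\to\infty$, so any $\theta\in(\theta_0,1)$ works with $T_0$ large.
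\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $I=[\kappa-\epsilon,\kappa+\epsilon]$ in Lemma \ref{step}. By \eqref{D} with $\tau=t$, the supremum of $W$ grows by a factor of at most $\max\{1,L\}$ in each step of length $h$. So $V\le B\delta$ on $[0,T_0]$, with $B$ independent of $u$. Enlarge $B$ so that $\theta B+C_0\le B$.

Suppose that $V\le B\delta\le\epsilon/2$ on $[0,T]$ for some $T\ge T_0$. Since $W\le V$, the solution takes values in $I$ on $[0,T]\times\{\nu\cdot z\ge R\}$. By \eqref{V}, the bound $V\le B\delta$ extends to $[0,T+h]$, and so by induction to $[0,\infty)$.
\end{proof}

\begin{rem}[An explicit constant; not used below]\label{const}
Let $\varepsilon=1/(1+Qh)$, and for $k>0$ define $\omega$ by $e^{\omega h}=1+\varepsilon hk$, as in \cite[Lemma 4.1]{So} and \cite{BS}. Then $\omega\le\varepsilon k$, so $Qe^{\omega h}=Q+k-\varepsilon k\le Q+k-\omega$. It follows that $e^{-ka-\omega t}$ satisfies the reverse of \eqref{Phi}. So does
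\[
F(t,a)=\frac{D}{(4\pi)^{d/2}\Gamma(d/2)}\int_0^\infty e^{-ka}(1+\varepsilon hk)^{-t/h}k^{d/2-1}\,dk .
\]
For $t\le0$ we have $F\ge D(4\pi a)^{-d/2}\ge\Phi$. Taking $\tau=t$ and proceeding in steps, we get $\Phi\le F$ for all $t$. At $a=0$ this reads
\[
r(t,z)\le DA_\lambda\,\frac{\Gamma(t/h-d/2)}{h^{d/2}\,\Gamma(t/h)}\quad\text{for }t>\frac{hd}2,\qquad A_\lambda=\Big(\frac{1+Qh}{4\pi}\Big)^{d/2}.
\]
The quotient is asymptotic to $t^{-d/2}$, and $A_\lambda$ is the constant of \cite[Theorem 2.1]{So}.

There the quotient is replaced by $t^{-d/2}$ for all $t>h(d+1)/2$, which is slightly too strong. Take $d=1$, $c=\lambda=0$, $g(u)=u$ and $\psi=0$, and let $K$ and $u_0(s,\cdot)$ be probability densities concentrating at $0$. In the limit, $u(h,0)\ge\int_0^he^{-s}(4\pi s)^{-1/2}ds$. This tends to $1/2$ as $h\to\infty$, whereas $A_\lambda h^{-1/2}\to(4\pi)^{-1/2}<1/2$.
\end{rem}

\section{Proof of Theorem \ref{global}}

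Assume {\bf (M)} and {\bf (C)}. Then $g(x)>x$ on $(0,\kappa)$ and $g(x)<x$ on $(\kappa,\infty)$. Also $m_g>0$, since a contraction on $I_g$ cannot have two fixed points there. Thus $g>0$ on $(0,M']$ for some $M'>M_g$. As $g'(0)>1$, there is $\ell>1$ such that
\begin{equation}\label{ell}
\min_{[\sigma,M']}g\ge\ell\sigma\qquad\text{for all small }\sigma>0 .
\end{equation}
By \eqref{D}, bounded non-negative data give solutions with $0\le u\le\max\{\sup u_0,\sup_{[0,\infty)}g\}$.

\subsection{Attractivity of $\kappa$}

\begin{lem}\label{attr}
Let $u$ be a bounded non-negative solution.
\begin{itemize}
\item[(i)] $\limsup_{t\to\infty}\sup_zu(t,z)\le M_g$.
\item[(ii)] Let $m$ and $M$ be the lower and upper limits of $u(t,z)$ as $\min\{t,\nu\cdot z\}\to\infty$. If $m>0$, then $m=M=\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Call the upper limit $S$. By \eqref{D} with $\tau=h$,
\[
S\le e^{-h}S+(1-e^{-h})\max_{[0,S]}g .
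\]
So $g(x)\ge S\ge x$ for some $x\ge0$. This forces $x\le\kappa$, whence $S\le M_g$.

(ii) Let $\min\{t_n,\nu\cdot z_n\}\to\infty$. For fixed $(s,y)$, all cluster values of $u(t_n-s,z_n-y)$ lie in $[m,M]$. Apply Fatou's lemma to \eqref{D} with $\tau=h$, along sequences on which $u$ tends to $m$ and to $M$:
\[
m\ge e^{-h}m+(1-e^{-h})\min_{[m,M]}g,\qquad M\le e^{-h}M+(1-e^{-h})\max_{[m,M]}g .
\]
Thus there are $x_1,x_2\in[m,M]$ with $g(x_1)\le m$ and $g(x_2)\ge M$. Since $x_1>0$ and $g(x_1)\le x_1$, we have $x_1\ge\kappa$. By (i), $x_1\le M\le M_g$, so $m\ge g(x_1)\ge m_g$. Therefore $[m,M]\subset I_g$, and
\[
M-m\le g(x_2)-g(x_1)\le\Lip(g;I_g)\,(M-m).
\]
Hence $m=M$. This number is a positive fixed point of $g$, so it equals $\kappa$.
\end{proof}

\subsection{Separation from zero}

\begin{lem}\label{sep}
Let $\phi$, $\lambda$ and $u_0$ be as in Theorem \ref{global}. There are $\sigma,T>0$ such that $u(t,z)\ge\sigma$ for $t\ge T$ and $\nu\cdot z\ge0$.
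\end{lem}

\begin{proof}
Let $\ell_1=e^{-h}+(1-e^{-h})\ell>1$. Choose $N>0$ so large that $H_h$ and all the kernels $H_s*J$, $0<s\le h$, have mass at least $1/\ell_1$ in $\{\nu\cdot y\le N\}$.

The profile is positive, because $\phi\ge e^{-h}H_h*\phi$. By Theorem \ref{weighted}, $u(t)\to\phi$ uniformly on the slab $0\le\nu\cdot z\le N$. With Lemma \ref{attr}(i), this gives $T>2h$ such that $u\le M'$ for $t\ge T-2h$, and $u$ has a positive lower bound on
\[
\Sigma_1=[T,\infty)\times\{0\le\nu\cdot z\le N\}.
\]
It also has a positive lower bound on
\[
\Sigma_2=[T-2h,T]\times\{\nu\cdot z\ge0\},
\]
since there {\bf (IC)} gives $u(t)\ge e^{-t}H_t*u(0)\ge\sigma_0e^{-t}\int_{\nu\cdot y\le-z_0}H_t(y)\,dy$. Fix $\sigma>0$ satisfying \eqref{ell} such that $u\ge\sigma$ on $\Sigma_1\cup\Sigma_2$.

Suppose that $u\ge\sigma$ on $[T-2h,T']\times\{\nu\cdot z\ge0\}$, as is true for $T'=T$. Let $T'\le t\le T'+h$ and $\nu\cdot z\ge N$. In \eqref{D} with $\tau=h$, keep only the points $z-y$ with $\nu\cdot y\le N$. At these points $\sigma\le u\le M'$, and so $g(u)\ge\ell\sigma$. Therefore
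\[
u(t,z)\ge\ell_1^{-1}\big(e^{-h}\sigma+(1-e^{-h})\ell\sigma\big)=\sigma .
\]
The points with $0\le\nu\cdot z\le N$ belong to $\Sigma_1$. So $T'$ can be replaced by $T'+h$, and induction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{global}}
If a semi-wavefront has a positive lower limit at $+\infty$, Lemma \ref{attr}(ii) with $u=\phi$ gives $\phi(+\infty)=\kappa$. The other orientation follows on replacing $(c,\nu)$ by $(-c,-\nu)$. This proves the first assertion.

For the second, choose $I=[\kappa-\epsilon,\kappa+\epsilon]$ so small that $\rho=\Lip(g;I)<1$ and $\gamma$ is admissible for $\rho$. By Lemmas \ref{sep} and \ref{attr}(ii), there is $R$ such that $u(t,z)\in I$ for $t\ge R$ and $\nu\cdot z\ge R$. Letting $t\to\infty$ and using Theorem \ref{weighted}, we see that also $\phi(\nu\cdot z)\in I$ for $\nu\cdot z\ge R$. Hence \eqref{V} holds for all $t\ge T_1:=\max\{T_0,R+2h\}$. Since $V$ is bounded on $[0,T_1]$, induction in steps of length $h$ gives
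\[
V(t)\le\max\Big\{\sup_{[0,T_1]}V,\ \frac{C_0|u_0-\phi|_\lambda}{1-\theta}\Big\},\qquad t\ge0 .
\]
This is the required estimate. \qed

\begin{thebibliography}{99}

\bibitem{BS} R. Benguria and A. Solar, \emph{An estimation of level sets for non local KPP equations with delay}, arXiv:1801.06151.

\bibitem{CMYZ} I-L. Chern, M. Mei, X. Yang and Q. Zhang, \emph{Stability of non-monotone critical traveling waves for reaction-diffusion equations with time-delay}, J. Differential Equations 259 (2015), 1503--1541.

\bibitem{GPT} C. Gomez, H. Prado and S. Trofimchuk, \emph{Separation dichotomy and wavefronts for a nonlinear convolution equation}, J. Math. Anal. Appl. 420 (2014), 1--19.

\bibitem{H} A. Halanay, \emph{Differential Equations: Stability, Oscillations, Time Lags}, Academic Press, 1966.

\bibitem{LLLM} C.-K. Lin, C.-T. Lin, Y. Lin and M. Mei, \emph{Exponential stability of nonmonotone traveling waves for Nicholson's blowflies equation}, SIAM J. Math. Anal. 46 (2014), 1053--1084.

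\bibitem{MOZ} M. Mei, C. Ou and X.-Q. Zhao, \emph{Global stability of monostable traveling waves for nonlocal time-delayed reaction-diffusion equations}, SIAM J. Math. Anal. 42 (2010), 2762--2790.

\bibitem{MZZ} M. Mei, K. Zhang and Q. Zhang, \emph{Global stability of critical traveling waves with oscillations for time-delayed reaction-diffusion equations}, Int. J. Numer. Anal. Model. 16 (2019), 375--397.

\bibitem{SWZ} J. W.-H. So, J. Wu and X. Zou, \emph{A reaction-diffusion model for a single species with age structure. I}, Proc. R. Soc. Lond. A 457 (2001), 1841--1853.

\bibitem{S1} A. Solar, \emph{Stability of semi-wavefronts for delayed reaction-diffusion equations}, arXiv:1704.03011.

\bibitem{So} A. Solar, \emph{Stability of non-monotone and backward waves for delay non-local reaction-diffusion equations}, arXiv:1808.07200 (2018).

\bibitem{ST} A. Solar and S. Trofimchuk, \emph{Speed selection and stability of wavefronts for delayed monostable reaction-diffusion equations}, arXiv:1412.3129.

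\bibitem{ST2} A. Solar and S. Trofimchuk, \emph{Wavefront's stability with asymptotic phase in the delayed monostable equations}, arXiv:2107.11938.

\bibitem{Th} H. R. Thieme, \emph{Density-dependent regulation of spatially distributed populations and their asymptotic speed of spread}, J. Math. Biol. 8 (1979), 173--187.

\bibitem{TZ} H. R. Thieme and X.-Q. Zhao, \emph{Asymptotic speeds of spread and traveling waves for integral equations and delayed reaction-diffusion models}, J. Differential Equations 195 (2003), 430--470.

\bibitem{X} T. Xu, S. Ji, R. Huang, M. Mei and J. Yin, \emph{Theoretical and numerical studies on global stability of traveling waves with oscillations for time-delayed nonlocal dispersion equations}, Int. J. Numer. Anal. Model. 17 (2020), 68--86.

\end{thebibliography}

\end{document}
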